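# Deformations of normal quasi-Gorenstein rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the quasi-Gorenstein property fails to deform for normal isolated singularities in every characteristic and every dimension at least three. The total space need not even be ℚ-Gorenstein. For graded isolated singularities over ℂ, we give a necessary and sufficient condition for the property to deform over all Gorenstein bases. For homogeneous deformations of normal graded rings with a parameter of positive degree, we prove that the property deforms in characteristic zero and fails to do so in every positive characteristic. We also give counterexamples with factorial special fibre.

## 1. Introduction

A Noetherian local ring $R$ is *quasi-Gorenstein* if $\omega_{\widehat R}\cong\widehat R$. Call a quasi-Gorenstein local ring $S$ *persistent* if every Noetherian local ring $R$ with a nonzerodivisor $y$ such that $R/yR\cong S$ is quasi-Gorenstein. Quasi-Gorenstein rings satisfy $S_2$, so in dimension at most two they are Gorenstein, hence persistent.

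A *positively graded* $k$-algebra is a finitely generated $\mathbb N$-graded algebra $S$ with $S_0=k$. We write $\mathfrak m=S_+$. It is quasi-Gorenstein when $\omega_S\cong S(a)$ for an integer $a$. Depth and persistence refer to $S_{\mathfrak m}$.

### Previous results

Shimomoto, Taniguchi and Tavanfar [STT] proved three main theorems.

1. There is a non-persistent ring. Their example is non-reduced, and is checked by computer in characteristics 0 and 2.
2. Several conditions force the property to deform. In particular, under mild hypotheses, $S_3$, Du Bois or $F$-pure special fibres suffice.
3. The property deforms if $R$ is standard graded over a field of characteristic zero, $y$ is homogeneous of positive degree, $\operatorname{Proj}R$ is a normal variety and $\operatorname{Proj}(R/yR)$ is smooth.

Their Problem 2 asks whether the property deforms when $R/yR$ is a normal local or graded domain.

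In characteristic 2, the local question has a negative answer by work of Bernasconi, Brivio and Filipazzi [BBF, Examples 6.1, 6.2]. They construct families of canonical singularities whose canonical index is 1 on the special fibre and 2 on the general fibre. I know of no earlier normal counterexample in characteristic zero, with canonical class of infinite order, or with factorial special fibre.

In related work, Patakfalvi [Pa] showed that the canonical sheaf need not commute with base change in families of normal varieties. Endo [En] gave criteria in terms of the local cohomology of the total space $R$. Further sufficient conditions on the special fibre come from liftable local cohomology [KK] and cohomological fullness [DDM].

### New results

**Theorem A.** *Let $n\ge3$, and let $V$ be any complete discrete valuation ring, with uniformizer $y$ and residue field $k$. There is a normal local domain $R$, flat and essentially of finite type over $V$, such that:*

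* *$R/yR$ is an $n$-dimensional normal quasi-Gorenstein domain with an isolated singularity;*
* *$[\omega_R]$ has infinite order in $\operatorname{Cl}(R)$.*

*For every field $k$ there is also such a pair $(R,y)$ with $R$ essentially of finite type over $k$.*

The next theorem gives conditions that are necessary as well as sufficient.

**Theorem B.** *Let $S$ be a positively graded normal quasi-Gorenstein $\mathbb C$-algebra of dimension $n\ge3$. Assume that $S$ is Cohen–Macaulay away from $\mathfrak m$, which is automatic if $n=3$. Put $X=\operatorname{Proj}S$.*

1. *If $H^{n-2}(X,\mathcal O_X)=0$, then $S$ is persistent if and only if $\operatorname{depth}S\ge3$.*
2. *If $X$ has rational singularities (for example, if $S$ has an isolated singularity), the following are equivalent.*
   * *(a) The $S$-module $H^{n-1}_{\mathfrak m}(S)$ is generated in degree $0$.*
   * *(b) Every flat deformation of $S_{\mathfrak m}$ over $\mathbb C[t]/(t^2)$ is quasi-Gorenstein.*
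   * *(c) If $A\to R$ is a flat local map of Noetherian local rings with $A$ Gorenstein and closed fibre $S_{\mathfrak m}$, then $R$ is quasi-Gorenstein.*
3. *Let $S=\bigoplus_{i\ge0} H^0(X,\omega_X^i)$, where $X$ is smooth and $\omega_X$ is ample. Then $S$ is not persistent if and only if some nonzero $\xi\in H^1(\mathcal O_X)$ satisfies $\xi\cup H^{n-2}(\mathcal O_X)=0$. For a surface, this holds exactly when the Albanese image is a curve.*

The implication (a)⇒(c) follows the ideas of [DDM, KK]. The converse statements are the new content.

Part (1) applies to the three-dimensional non-Cohen–Macaulay ring of [STT, Example 5.1(2)], for which $X=\mathbb P^1\times\mathbb P^1$. Over $\mathbb C$ that ring therefore has a non-quasi-Gorenstein deformation, which answers another question of [STT].

**Theorem C.** *Let $k$ be a field. Consider positively graded $k$-algebras $R$ with a homogeneous nonzerodivisor $y$ of positive degree such that $R/yR$ is a normal quasi-Gorenstein domain.*

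1. *If $\operatorname{char}k=0$, every such $R$ is quasi-Gorenstein.*
2. *If $\operatorname{char}k>0$, some such $R$ of dimension four is not quasi-Gorenstein.*

Part (1) removes both smoothness and the standard grading from the third theorem of [STT]. Theorems A and C settle the local and graded forms of Problem 2 in all characteristics.

**Theorem D.** *There are three-dimensional factorial isolated singularities that are quasi-Gorenstein but not persistent. They can be chosen*

1. *essentially of finite type over $\mathbb C$, or*
2. *complete, with any prescribed coefficient field of characteristic $2$.*

## 2. Proof of Theorem A

We keep a canonically polarized variety fixed and move its polarization in a $\operatorname{Pic}^0$ direction. Kollár [Ko, Example 12] used $\operatorname{Pic}^0$ similarly to move a divisor on a fixed cone. Here the cone itself moves, and the main point is that its special fibre remains normal.

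Choose an elliptic curve $\mathcal E$ over $V$, with zero section $o$, by lifting a Weierstrass equation from $k$. The sections reducing to the origin are in bijection with $yV$, so there are uncountably many. Only countably many are torsion. Let $P$ be one of infinite order, and put $\eta=\mathcal O_{\mathcal E}(P-o)$.

For the last assertion of the theorem, instead take an elliptic curve $E/k$, and let $V=\mathcal O_{E,o}$, $\mathcal E=E\times_kV$, and $P$ the tautological section. The rest of the proof is the same.

Put $d=n-1\ge2$ and $\mathcal W=\mathcal E\times_V\mathbb P^d_V$. For some $m\ge d+2$, the bundle $\mathcal O(3m\,o)\boxtimes\mathcal O(m)$ has a section on the closed fibre with smooth zero locus $X$. This follows from Bertini's theorem, or from [Po] if $k$ is finite. The bundle has no $H^1$, so the section lifts. Its lift defines a divisor $\mathcal X\subset\mathcal W$, smooth over $V$ with geometrically connected fibres. Set
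$$\mathcal L=(\mathcal O(3m\,o)\otimes\eta)\boxtimes\mathcal O(m-d-1).$$
This bundle is ample. By adjunction, $\mathcal L|_{\mathcal X}\cong\omega_{\mathcal X/V}\otimes\eta$, and hence $\mathcal L|_X\cong\omega_X$. The section ring
$$T=\bigoplus_{i\ge0}H^0(\mathcal X,\mathcal L^i)$$
is a normal domain, flat and of finite type over $V$.

**The special fibre.** For $i\ge1$ we have
$$\mathcal L^i(-\mathcal X)=\big(\mathcal O(3m(i-1)o)\otimes\eta^i\big)\boxtimes\mathcal O\big(i(m-d-1)-m\big).$$
Apply the Künneth formula on either fibre of $\mathcal W$.

* If $i=1$, the second factor is $\mathcal O(-d-1)$. Since $d\ge2$, both $H^0$ and $H^1$ of the product vanish.
* If $i\ge2$, the first factor has positive degree. So $H^1$ vanishes, and $h^0$ is the same on both fibres.

Thus, on each fibre, restriction of sections of $\mathcal L^i$ from $\mathcal W$ to $\mathcal X$ is surjective. Moreover $h^0(\mathcal L^i)$ is the same on the two fibres of $\mathcal X$. It follows that
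$$T/yT=S:=\bigoplus_{i\ge0}H^0(X,\omega_X^i).$$
This is a normal domain of dimension $n$, smooth away from the vertex. Its canonical module is $\bigoplus_{i\in\mathbb Z}H^0(X,\omega_X^{i+1})=S(1)$.

**The canonical class.** Outside the subset $V(T_+)$ of codimension $n$, the scheme $\operatorname{Spec}T$ is the $\mathbb G_m$-bundle over $\mathcal X$ attached to $\mathcal L$. Hence
$$\operatorname{Cl}(T)=\operatorname{Pic}(\mathcal X)/\mathbb Z[\mathcal L],\qquad[\omega_T]=[\omega_{\mathcal X/V}]=-[\eta].$$
Suppose $\eta^r\cong\mathcal L^s$ on $\mathcal X$. Restricting to $X$ gives $s=0$. Let $F=\operatorname{Frac}V$. By Künneth, $\eta^r(-\mathcal X)$ has no $H^0$ or $H^1$ on $\mathcal W_F$. Therefore
$$H^0(\mathcal E_F,\eta^r)=H^0(\mathcal X_F,\eta^r)\ne0,$$
which forces $r=0$.

So $[\omega_T]$ has infinite order. The reflexive powers of $\omega_T$ are graded, and a finite graded module that is free at $(y,T_+)$ is free. Thus $R=T_{(y,T_+)}$ has the required properties. ∎

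## 3. Proof of Theorem C(1)

**Lemma 3.1.** *Let $S$ be a positively graded normal domain of dimension $n\ge3$ over a field of characteristic zero. Then $H^{n-1}_{\mathfrak m}(\omega_S)_j=0$ for $j>0$.*

*Proof.* We may assume that the field is algebraically closed. Choose a homogeneous system of parameters $f_1,\dots,f_n$, and adjoin elements $z_i$ of degree one with $z_i^{\deg f_i}=f_i$. Divide by a minimal prime and normalize. This gives a finite graded extension $S\subset T$ of normal domains. The trace splits it, so $\omega_S$ is a graded direct summand of $\omega_T=\operatorname{Hom}_S(T,\omega_S)$. It suffices to treat $T$.

Since $T$ has a system of parameters of degree one, $L=\mathcal O_Y(1)$ is an ample line bundle on the normal variety $Y=\operatorname{Proj}T$, and
$$H^{n-1}_{T_+}(\omega_T)_j=H^{n-2}(Y,\omega_Y\otimes L^j).$$
For a resolution $\pi:\widetilde Y\to Y$, consider the sequence
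$$0\to\pi_*\omega_{\widetilde Y}\to\omega_Y\to\mathcal Q\to0.$$
Normality gives $\dim\operatorname{Supp}\mathcal Q\le n-3$, so $H^{n-2}(\mathcal Q\otimes L^j)=0$. The Grauert–Riemenschneider and Kawamata–Viehweg vanishing theorems give $H^i(\pi_*\omega_{\widetilde Y}\otimes L^j)=0$ for $i,j>0$. The lemma follows. ∎

Now let $S=R/yR$ have dimension $n$. Write $e=\deg y>0$ and $\omega_S=S(a)$. We may assume $n\ge3$. Consider the exact sequence
$$H^{n-1}_{\mathfrak m}(S)_i\to H^n_{R_+}(R)_{i-e}\xrightarrow{\,y\,}H^n_{R_+}(R)_i\to H^n_{\mathfrak m}(S)_i .$$
By Lemma 3.1, the first term vanishes for $i>a$. So every power of $y$ is injective on $H^n_{R_+}(R)_a$. Every element of this space is killed by a power of $y$, so the space is zero.

The socle of $H^n_{\mathfrak m}(S)$ lies in degree $a$. The image of $H^n_{R_+}(R)\to H^n_{\mathfrak m}(S)$ therefore meets the socle trivially, and so is zero. Dualizing the rest of the long exact sequence gives $\omega_R/y\omega_R\cong\omega_S$ up to a shift. Hence $\omega_R$ is cyclic. The ring $R$ is a domain because $R/yR$ is, and $\omega_R$ is torsion-free. So $\omega_R$ is free. ∎

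## 4. Proofs of Theorems B and D(1)

Let $S$ be as in Theorem B, with $\omega_S=S(a)$. Put
$$U=\operatorname{Spec}S\setminus\{\mathfrak m\},\qquad H=H^2_{\mathfrak m}(S)=H^1(U,\mathcal O_U).$$
The graded duals $K^i=H^i_{\mathfrak m}(S)^\vee$ have finite length for $i<n$. The local cohomology spectral sequence of the dualizing complex has terms $E_2^{p,q}=H^p_{\mathfrak m}(K^{n-q})$, and its abutment vanishes in total degree less than $n$. So $d_2:K^{n-1}\to H^2_{\mathfrak m}(\omega_S)$ is an isomorphism. This is the standard duality
$$H(a)\cong H^{n-1}_{\mathfrak m}(S)^\vee.\tag{4.1}$$
In particular $H$ has finite length. Using Lemma 3.1, we obtain
$$H_j=0\ \text{ for }j<0,\qquad H_a\cong H^{n-2}(X,\mathcal O_X)^*.\tag{4.2}$$

### 4.1. Twisting the Euler derivation

Fix $\xi\in H_j$. Cover $U$ by finitely many homogeneous principal open sets $U_\alpha$. Represent $\xi$ by a Čech cocycle $(\xi_{\alpha\beta})$ that is homogeneous of degree $j$.

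Let $\varepsilon$ be the Euler derivation, so $\varepsilon g=mg$ for $g$ of degree $m$. If $\phi$ and $\psi$ both have degree $j$, then
$$[\phi\varepsilon,\psi\varepsilon]=(j\phi\psi-j\psi\phi)\varepsilon=0.$$
Hence the automorphisms $\exp(t\xi_{\alpha\beta}\varepsilon)$ satisfy the cocycle condition. They glue the sheaves $\mathcal O_{U_\alpha}[t]/(t^r)$ into a sheaf of rings $\mathcal O_r$ on $U$, with exact sequences
$$0\to\mathcal O_{r-1}\xrightarrow{\,t\,}\mathcal O_r\to\mathcal O_U\to0.\tag{4.3}$$
The Čech complexes of these sheaves are graded, with $\deg t=-j$. Put $R_r=\Gamma(U,\mathcal O_r)$, so that $R_1=S$.

**Proposition 4.1.** *Suppose $\xi\ne0$ and $j\ne a$.*

1. *If $\mathfrak m\xi=0$, then $R_2$, localized at the vertex, is a flat deformation of $S_{\mathfrak m}$ over $\mathbb C[t]/(t^2)$ that is not quasi-Gorenstein.*
2. *If $R_r\to S$ is surjective for all $r$, then $S$ is not persistent.*
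3. *If $H_l=0$ for all $l\ge m+j$, then every element of $S_m$ lifts to every $R_r$.*

*Proof.* (1) The obstruction to lifting $g\in S_m$ to $R_2$ is $\pm mg\xi=0$. So $0\to S\xrightarrow{t}R_2\to S\to0$ is exact, and $R_2$ is flat over $\mathbb C[t]/(t^2)$.

Let $W$ be the smooth locus of $\operatorname{Spec}S_{\mathfrak m}$. It omits the vertex because $H\neq0$. Let $W_2$ be its thickening defined by $R_2$. We show that the canonical sheaf of $W_2$ is nontrivial. This sheaf is the sheaf of relative $n$-forms over $\mathbb C[t]/(t^2)$.

A homogeneous generator of $\omega_S$ is an $n$-form $\Omega$ of degree $-a$ on the smooth locus. For $\phi$ of degree $j$, its Lie derivative is
$$\operatorname{Lie}_{\phi\varepsilon}\Omega=\phi\operatorname{Lie}_\varepsilon\Omega+d\phi\wedge\iota_\varepsilon\Omega=(j-a)\phi\,\Omega .$$
So $\omega_{W_2}$ has transition functions $1+t(j-a)\xi_{\alpha\beta}$. Up to sign, its class is the image of $(j-a)\xi$ under
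$$H\to H^1(W,\mathcal O_W)\to\operatorname{Pic}(W_2).$$
The first map is injective because $S_{\mathfrak m}$ has depth at least two along the complement of $W$. The second is injective because every element of $\Gamma(W,\mathcal O_W^*)=S_{\mathfrak m}^*$ lifts to a unit on $W_2$. Hence $\omega_{W_2}$ is nontrivial.

(2) By hypothesis, (4.3) remains exact on global sections. By induction, all maps $R_{r+1}\to R_r$ are surjective. So $t$ is a nonzerodivisor on $R=\varprojlim R_r$, and $R/t^rR=R_r$. Lifting algebra generators of $S$ presents $R$ as a quotient of a ring $\mathbb C[x_1,\dots,x_N][[t]]$. In particular $R$ is Noetherian and has a canonical module.

Localize $R$ at the preimage of $\mathfrak m$. This local ring is regular along $W$. If it were quasi-Gorenstein, adjunction would make $\omega_{W_2}$ trivial. That contradicts the proof of (1), which applies because $R_2\to S$ is surjective.

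(3) The obstruction lies in $H^1(U,t\mathcal O_r)_m$. This space is filtered by subquotients of the $H_{m+ij}$ with $1\le i<r$. These vanish, since $j\ge0$ by (4.2). ∎

### 4.2. A lifting criterion

The following lemma is a form of the argument of Kollár and Kovács [KK].

**Lemma 4.2.** *Let $(A,\mathfrak n,\kappa)\to(R,\mathfrak M)$ be a flat local map of Noetherian local rings, with $A$ Gorenstein and closed fibre $S_{\mathfrak m}$. If $H^{n-1}_{\mathfrak M}(R/\mathfrak n^rR)\to H^{n-1}_{\mathfrak m}(S)$ is surjective for every $r$, then $R$ is quasi-Gorenstein.*

*Proof.* For $\mathfrak n$-power torsion $A$-modules $M$, put $F^i(M)=H^i_{\mathfrak M}(R\otimes_AM)$. Then $F^{n+1}=0$.

Let $M\to\kappa$ be a surjection with $M$ of finite length. The map $A/\mathfrak n^r\to\kappa$ factors through it for large $r$, so $F^{n-1}(M)\to F^{n-1}(\kappa)$ is surjective. Thus $F^n$ preserves injections of finite length modules with cokernel $\kappa$. By induction and passage to direct limits, $F^n$ is exact.

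The module $E_A=H^{\dim A}_{\mathfrak n}(A)$ is the injective hull of $\kappa$. Flatness gives $H^{\dim R}_{\mathfrak M}(R)=F^n(E_A)$. For every finite $A$-module $M$, exactness of $F^n$ gives
$$\operatorname{Hom}_A(M,F^n(E_A))=F^n(\operatorname{Hom}_A(M,E_A)).$$
This functor of $M$ is exact, and its Matlis dual over $R$ is $M\otimes_A\omega_{\widehat R}$. So $\omega_{\widehat R}$ is $A$-flat, with closed fibre $\omega_{\widehat S}\cong\widehat S$.

Lifting a generator gives a surjection $\widehat R\to\omega_{\widehat R}$. By flatness its kernel $J$ satisfies $J=\mathfrak nJ$, so $J=0$. ∎

To deduce persistence from the lemma, take $A=\mathbb Q[y]_{(y)}$.

### 4.3. Proof of Theorem B

**Part (1).** If $\operatorname{depth}S\ge3$, then $H^{n-1}_{\mathfrak m}(S)=0$ by (4.1), and Lemma 4.2 applies.

Otherwise $H\ne0$. Choose a nonzero $\xi$ in its top degree $j$. By (4.2) and the hypothesis, $j\ne a$. Constants lift to every $R_r$, and so do all elements of positive degree, by Proposition 4.1(3). Now apply Proposition 4.1(2).

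**Part (2).** The implication (c)⇒(b) is clear.

If (a) fails, then by (4.1) the socle of $H$ has a nonzero element of some degree $j\ne a$. So (b) fails, by Proposition 4.1(1).

Assume (a), and let $A\to R$ be as in (c). Write $S=P/I$ with $P$ a positively graded polynomial ring over $\mathbb C$. Since $P$ is formally smooth over $\mathbb Q$, the map $P\to S_{\mathfrak m}$ lifts to $P\to R/\mathfrak n^rR$. The lift kills $I^r$, so we obtain a factorization
$$H^{n-1}_{P_+}(P/I^r)\to H^{n-1}_{\mathfrak M}(R/\mathfrak n^rR)\to H^{n-1}_{\mathfrak m}(S).$$
In degree zero, the composite is the restriction map $H^{n-2}(\mathcal O_{X_r})\to H^{n-2}(\mathcal O_X)$, where $X_r=\operatorname{Proj}(P/I^r)$.

Rational singularities are Du Bois [Kv], so $H^{n-2}(X,\mathbb C)\to H^{n-2}(\mathcal O_X)$ is surjective. By GAGA, this map factors through $H^{n-2}(\mathcal O_{X_r})$. Thus the image of the composite contains $H^{n-1}_{\mathfrak m}(S)_0$. The image is a submodule, so by (a) it is everything. Lemma 4.2 gives (c).

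**Part (3).** Here $a=1$, and Kodaira vanishing gives
$$H=H_0\oplus H_1=H^1(\mathcal O_X)\oplus H^1(\omega_X).$$
By Serre duality, a class $\xi\in H_0$ satisfies $\xi\cup H^{n-2}(\mathcal O_X)=0$ if and only if $\xi\cdot H^0(\omega_X)=0$. This says that $\xi$ lies in the socle of $H$. If there is no such $\xi\ne0$, then (a) holds by (4.1), and $S$ is persistent.

Suppose such a $\xi\ne0$ exists. By Proposition 4.1(2) and (3), it suffices to lift each $s_0\in S_1=H^0(\omega_X)$ to every $R_r$. We use the argument of Green and Lazarsfeld [GL].

The degree-one part of $\mathcal O_r$ is the bundle $\omega_X\otimes\exp(t\xi)$ modulo $t^r$. Its sections are sums $\sum t^is_i$ of smooth $(n-1,0)$-forms, with $s_0$ holomorphic, satisfying
$$\bar\partial s_{i+1}=\theta\wedge s_i,$$
where $\theta$ is the harmonic $(0,1)$-form representing $\pm\xi$.

The form $\theta\wedge s_0$ is closed, and it is $\bar\partial$-exact by hypothesis. The $\partial\bar\partial$-lemma gives a solution $s_1$ that is $\partial$-exact. Suppose a $\partial$-exact solution $s_i$ has been found. Then $\theta\wedge s_i$ is $\partial$-exact, and it is $\bar\partial$-closed because $\theta\wedge\theta=0$. The $\partial\bar\partial$-lemma gives a $\partial$-exact solution $s_{i+1}$. So $s_0$ lifts to all orders.

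For a surface, complex conjugation turns the condition into the existence of a nonzero holomorphic 1-form whose wedge with every holomorphic 1-form vanishes. Equivalently, the holomorphic 1-forms generate a subsheaf of rank one. This means that the Albanese image is a curve. ∎

I do not claim that the first-order deformation in part (2) always extends to a one-parameter deformation. Parts (1) and (3) are the cases in which one-parameter deformations are constructed.

### 4.4. Proof of Theorem D(1)

Let $Y$ be the variety of lines on a very general cubic fourfold, and let $L$ be its Plücker bundle. By [BD], $Y$ is a smooth fourfold with
$$\omega_Y\cong\mathcal O_Y,\qquad h^2(\mathcal O_Y)=1,\qquad\operatorname{Pic}Y=\mathbb ZL.$$
Take a smooth $Z\in|L|$, and then a very general surface $X\in|L^m|_Z|$ with $m\gg0$. By the Lefschetz and Noether–Lefschetz theorems (see [RS]), both restrictions $\operatorname{Pic}Y\to\operatorname{Pic}Z\to\operatorname{Pic}X$ are isomorphisms. In particular $H^1(\mathcal O_X)=0$.

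The ring $S=\bigoplus_iH^0(X,L^i)$ is thus a three-dimensional factorial isolated singularity. It is quasi-Gorenstein because $\omega_X=L^{m+1}$. Kodaira vanishing and the two restriction sequences give
$$0\ne H^2(Y,\mathcal O_Y)\cong H^1(Z,L)\hookrightarrow H^1(X,L).$$
So $\operatorname{depth}S=2$, and $S$ is not persistent by Theorem B(1). ∎

## 5. Positive characteristic

Let $k$ be a field of characteristic $p>0$. We deform quotients by $\alpha_p$ into quotients by $\mu_p$. Quotients of order $p$ are a known source of non-Cohen–Macaulay singularities and pathological families; see [To, Ps].

For a derivation $\delta=\sum\delta(x_i)\partial_i$, write $\operatorname{div}\delta=\sum\partial_i(\delta x_i)$.

**Lemma 5.1.** *Let $\Lambda$ be $k$ or $k[t]$, and let $B=\Lambda[x_1,\dots,x_N]$. Let $\delta$ be a $\Lambda$-derivation of $B$ with $\delta^p=b\delta$, where $b\in\Lambda$. Take either $C=B$ and $\lambda=0$, or $C=B/(f)$ with $f\neq0$ and $\delta f=\lambda f$.*

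*Assume that $C$ is a normal domain and that $(\delta x_1,\dots,\delta x_N)C$ has height at least two. Then $A=\ker(\delta|_C)$ is a finitely generated normal domain, and*
$$\omega_A\cong\ker\big(\delta+\operatorname{div}\delta-\lambda:\ C\to C\big).$$

*Proof.* The ring $A$ is finite over $P=\Lambda[x_1^p,\dots,x_N^p]$. It is normal, being the intersection of $C$ with a subfield of its fraction field.

The $B$-module $\operatorname{Hom}_P(B,P)$ is freely generated by the functional $\Phi$ that extracts the coefficient of $(x_1\cdots x_N)^{p-1}$ in the monomial basis. Since $\Phi\circ\partial_i=0$, we have
$$\Phi(h\,\delta g)=-\Phi\big((\delta h+h\operatorname{div}\delta)g\big).$$
In the hypersurface case, $\delta$ lifts to $\delta+\lambda$ on the left term of the resolution $0\to B\xrightarrow{f}B\to C\to0$. Put $c=\dim P-\dim C$. In both cases, the transpose of $\delta$ on $\operatorname{Ext}^c_P(C,P)\cong C$ is therefore $-(\delta+\operatorname{div}\delta-\lambda)$.

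On finite $A$-modules we have $\operatorname{Ext}^c_P(-,P)=\operatorname{Hom}_A(-,\omega_A)$. So the kernel of this transpose is $\operatorname{Hom}_A(C/\delta C,\omega_A)$. Since $\omega_A$ is reflexive, it suffices to show that
$$\tau=\delta^{p-1}-b:\ C/\delta C\to A$$
is an isomorphism at each prime $\mathfrak p$ of height at most one.

Localize at $\mathfrak p$. Then $C$ is local, and some $u=\delta x_i$ is a unit. Put $\partial=u^{-1}\delta$. By Hochschild's formula, $\partial^p$ is a multiple of $\partial$. Since $\partial x_i=1$, it follows that $\partial^p=0$, and hence $C=\bigoplus_{l=0}^{p-1}Ax_i^l$ [Ma, Theorems 25.5 and 27.3]. Thus $\delta C=u\bigoplus_{l=0}^{p-2}Ax_i^l$, and $C/\delta C$ is free of rank one.

The $(p-1)$-fold commutator of the operator $\tau$ with $x_i$ is multiplication by the unit $(p-1)!\,u^{p-1}$. So $\tau(C)\not\subset\mathfrak pC$. Hence $\tau$ is surjective, and therefore an isomorphism. ∎

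### 5.1. Proof of Theorem C(2)

**Step 1: a normal quintic.** Choose a smooth plane cubic $G=0$ over $k$ through the three coordinate points and $(1:1:1)$. Such a cubic exists. Indeed, the curves $v^2-v=u^3-u$ and $v^2-v=u^3-u^2$ have discriminants $37$ and $-11$, so one is smooth. Both contain the four points $\{0,1\}^2$, no three of which are collinear.

Let $B=k[x_1,\dots,x_4]$ with its standard grading, and put
$$q(u_1,\dots,u_4)=G(u_1-u_4,\,u_2-u_4,\,u_3-u_4),\qquad f=(x_1x_2x_3x_4)^2\,q(x_1^{-1},\dots,x_4^{-1}).$$
The surface $q=0$ is a cone whose only singular point is $(1:1:1:1)$. It contains the four coordinate points, but no line joining two of them. In particular $q$ has no term $u_i^3$, so $f$ is a polynomial of degree five.

We check that the surface $f=0$ has only finitely many singular points over $\bar k$. Up to permuting indices, there are three cases apart from the coordinate points.

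* Where all $x_i\ne0$, the surface is isomorphic to an open subset of $q=0$.
* Where only $x_1$ vanishes, write $q=u_1^2q_1+u_1q_2+q_3$ with $q_l\in k[u_2,u_3,u_4]$ of degree $l$. Then $q_1\ne0$, because $q=0$ is smooth at $(1:0:0:0)$. The local equation $q_1+x_1q_2+x_1^2q_3$ is smooth along $x_1=0$.
* Where only $x_1$ and $x_2$ vanish, the part of $f$ linear in $x_1,x_2$ is $(x_3x_4)^2(\alpha x_2+\beta x_1)$. Here $q(u_1,u_2,0,0)=\alpha u_1^2u_2+\beta u_1u_2^2\ne0$. So the surface is smooth there.

By Serre's criterion, $C=B/(f)$ is a normal domain of dimension three.

**Step 2: the rings.** Give $t$ degree one, and set
$$D=\sum x_i^2\partial_i,\qquad\delta=\sum x_i(x_i+t)\partial_i,\qquad\sigma=\sum x_i.$$
In the coordinates $u_i=x_i^{-1}$ we have $\delta u_i=-1-tu_i$. It follows that $\delta^p=t^{p-1}\delta$, $D^p=0$ and $Dq=0$. We also get
$$Df=2\sigma f,\qquad\operatorname{div}D=2\sigma,\qquad\delta f=(2\sigma+5t)f,\qquad\operatorname{div}\delta=2\sigma+4t.$$
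Let $S=\ker(D|_C)$ and $R=\ker(\delta|_{C[t]})$. Lemma 5.1 applies to both. They are positively graded normal domains, and
$$\omega_S\cong S,\qquad\omega_R\cong M:=\{h\in C[t]:\delta h=th\}.$$
The graded module $M$ has no nonzero element of degree zero. It contains the elements $x_i(x_i+t)^{p-1}$, which generate an ideal of height at least three in $C[t]$. By Krull's principal ideal theorem, $M$ is not cyclic. So $R$ is not quasi-Gorenstein.

Reduction modulo $t$ embeds $R/tR$ in $S$. It remains to prove that this map is surjective.

**Step 3: Jordan blocks.** Consider graded modules over $k[D]/(D^p)$, with $D$ acting on tensor products by the Leibniz rule. The tensor product of a free module with any module is free. For $D=x^2\,d/dx$, the span of $x^{lp+1},\dots,x^{(l+1)p}$ is free for each $l\ge0$. Hence
$$k[x]=k\oplus(\text{free}),\qquad x^2k[x]=N\oplus(\text{free}),\qquad\text{where } N=\langle x^2,\dots,x^p\rangle .$$
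In particular $B=k\oplus(\text{free})$.

Identify $N\otimes N$ with $k[s_1,s_2]/(s_1^{p-1},s_2^{p-1})$, where $1$ has degree four and $D=s_1+s_2$. The cokernel of $D$ has basis $1,s_1,\dots,s_1^{p-2}$. So there are $p-1$ Jordan blocks, starting in degrees $4,\dots,p+2$.

We have $D^{p-1}=\sum_i(-1)^is_1^is_2^{p-1-i}$. For $0\le l\le p-3$, the monomial $s_1^{l+1}s_2^{p-2}$ therefore occurs in $D^{p-1}s_1^l$. So the first $p-2$ blocks are free. The last block has dimension $(p-1)^2-p(p-2)=1$ and lies in degree $p+2$.

Consequently $(x_1x_2x_3x_4)^2B$ is the sum of a free module and a one-dimensional module in degree $2p+4$. Multiplication by $q(x_1^{-1},\dots,x_4^{-1})$ commutes with $D$ and has degree $-3$. Thus
$$fB=(\text{a one-dimensional module in degree }2p+1)\oplus(\text{free}).\tag{5.1}$$

**Step 4: lifting.** Let $\bar g\in S_m$ be represented by $g\in B_m$. If $p\mid m$, then $\delta\bar g=D\bar g+mt\bar g=0$, so $\bar g\in R$.

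Otherwise, $Dg\in fB$ is killed by $D^{p-1}$ and has degree $m+1\ne2p+1$. By (5.1), $Dg=Dw$ for some $w\in(fB)_m$. The element $g-w$ is killed by $D$ and has positive degree, so $g-w=D^{p-1}h$ for some $h\in B$. The image of $(\delta^{p-1}-t^{p-1})h$ in $C[t]$ lies in $R$ and reduces to $\bar g$.

Hence $R/tR=S$, and we take $y=t$. ∎

### 5.2. Proof of Theorem D(2)

Let $p=2$ and $B=k[x_1,x_2,x_3]$. Give $x_1,x_2,x_3,t$ the degrees $7,11,13,15$. The derivations
$$D=x_2^2\partial_1+x_3^2\partial_2+x_1^4\partial_3,\qquad\delta=D+t\sum x_i\partial_i$$
have degree $15$. They satisfy $D^2=0$, $\delta^2=t\delta$, $\operatorname{div}D=0$ and $\operatorname{div}\delta=t$.

Put $S=\ker(D|_B)$ and $R=\ker(\delta|_{B[t]})$. By Lemma 5.1, $S$ is quasi-Gorenstein and $\omega_R\cong\{h:\delta h=th\}$. This graded module is zero in degree zero and contains the regular sequence $\delta x_1,\delta x_2,\delta x_3$. As in Step 2 above, $R$ is not quasi-Gorenstein.

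Away from the vertex, $B$ is locally free over $S$, by the proof of Lemma 5.1. So $S$ has an isolated singularity.

In the basis of squarefree monomials over $P=k[x_1^2,x_2^2,x_3^2]$, the map $D$ is the Koszul differential of the regular sequence $x_2^2,x_3^2,x_1^4$. Therefore
$$S=k\oplus kx_1^2\oplus DB.\tag{5.2}$$
We have $x_1^2\in R$, and $Dh$ lifts to $(\delta+t)h\in R$. So $R/tR=S$. Completing at the vertex shows that $\widehat S=\ker(D|_{\widehat B})$ is not persistent.

It remains to show that the normal domain $\widehat S$ is factorial. Let $\mathfrak p$ be a prime of height one, and let $h$ be the greatest common divisor of its elements in $\widehat B$. At the unique prime over $\mathfrak p$, the element $h$ is a unit times a uniformizer of $\widehat S_{\mathfrak p}$. At every other height-one prime it is a unit. Hence $\mu=Dh/h$ lies in $\widehat B$. From $D^2h=0$ we get $D\mu=\mu^2$.

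Suppose $\mu\ne0$, and let $\mu_m$ be its lowest homogeneous term. Comparing orders gives $2m\ge m+15$. No monomial of $B$ has degree $15$, so $m>15$, and therefore $D\mu_m=0$. By (5.2), $\mu_m=Dv$ with $\deg v=m-15>0$. Replacing $h$ by $h(1+v)$ replaces $\mu$ by $\mu+Dv/(1+v)$, which has higher order.

Repeating this process, the product of the correcting units converges. We may therefore assume $Dh=0$. Then $h\in\mathfrak p$, and $g/h\in\widehat S$ for every $g\in\mathfrak p$. So $\mathfrak p=h\widehat S$ is principal. ∎
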